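\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\begin{document}
\title[A differential equation for finite free cumulants]
{A differential equation for finite free cumulants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Arizmendi and Perales that finite free cumulants converge to free cumulants. The finite free cumulants of a polynomial of degree $d$ are the coefficients of a linear differential equation which it satisfies. Dividing this equation by the polynomial gives a moment-cumulant formula, and setting $1/d=0$ in that formula gives the definition of the free cumulants.
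\end{abstract}

\maketitle

\section{Introduction}

Voiculescu's free convolution \cite{Voi86} describes the spectrum of a sum of large, randomly rotated matrices \cite{Voi91}. Marcus, Spielman and Srivastava \cite{MSS} found a counterpart in fixed dimension by averaging characteristic polynomials. For monic $p(x)=\sum_{i=0}^d(-1)^ia^p_ix^{d-i}$ and $q(x)=\sum_{i=0}^d(-1)^ia^q_ix^{d-i}$, their \emph{finite free additive convolution} $p\boxplus_dq$ is the polynomial of degree $d$ with coefficients
\begin{equation}\label{conv}
\frac{a_k^{p\boxplus_dq}}{(d)_k}=\sum_{i+j=k}\frac{a^p_i}{(d)_i}\,\frac{a^q_j}{(d)_j},\qquad (d)_k:=d(d-1)\cdots(d-k+1).
\end{equation}
Marcus \cite{Mar} linearized this operation with a finite $R$-transform. Arizmendi and Perales \cite{AP} called its coefficients $\kappa_1,\dots,\kappa_d$ the \emph{finite free cumulants}, related them to the moments of the roots, and proved that they converge to the free cumulants as $d\to\infty$.

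The proof in \cite{AP} writes the moments as a double sum over set partitions. It finds the leading term of the inner sum by an induction on partitions, and then compares the numbers of partitions and of non-crossing partitions of each type. Arizmendi, Garza-Vargas and Perales \cite{AGP} recovered the theorem by rewriting such double sums in terms of non-crossing partitions and permutations. Another route goes through the $\gamma$-cumulants of Benaych-Georges, Cuenca and Gorin \cite{BCG}, which formally correspond to finite free cumulants at $\gamma=-d$. There one proves an operator formula for the moments, expands it combinatorially, and identifies the limit. That formula was obtained with Dunkl operators, and Cuenca \cite{Cue} later found an elementary proof by power series, written for the rectangular case. Analytic approaches for real-rooted polynomials are due to Jalowy, Kabluchko and Marynych \cite{JKM}, for the convolution, and to Arizmendi and Fujie \cite{AF}, for the $R$-transform.

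In this paper we prove the theorem directly from the definitions. Let $D=\frac1d\frac{\partial}{\partial x}$, so that $G=Dp/p$ is the Cauchy transform of the roots of $p$. The definition of the $\kappa_k$ can be read as the first of the equations
\[
x\,\frac{Dp}{p}=1+\sum_{k\ge1}\kappa_k\,\frac{D^kp}{p},
\qquad\qquad
x\,G=1+\sum_{k\geq1}r_k\,G^k,
\]
while the second defines the free cumulants $r_k$. By the quotient rule, $D^kp/p$ equals $G^k$ up to terms carrying a factor $1/d$, and the theorem follows by comparing coefficients. The argument needs no partitions, M\"obius inversion, lattice paths or estimates, and the roots may be complex.

The closest earlier work is \cite{BCG,Cue}. The saving over that route comes from never solving for the moments: we keep the relation implicit, in the same form as Voiculescu's. Our two tools are classical. The differential equation is Sheffer's equation for Appell polynomials \cite{She} (see also \cite{HR}), which we prove below. Passing to the logarithmic derivative is the Riccati substitution, long used to study zeros of orthogonal polynomials. Our contribution is the observation that together they give the theorem, which we have not seen elsewhere.

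The paper has five further sections. Section 2 recalls the definitions of moments and free cumulants. The proof consists of three steps: the differential equation in Section 3, the moment-cumulant formula in Section 4, and the limit in Section 5. Section 6 is not used in the proof. It contains an example and short derivations of the closed moment-cumulant formulas of \cite{BCG} and \cite{AP}.

\section{Preliminaries}

All series are formal, and rational functions of $x$ are expanded in powers of $1/x$. We write $[x^{-n}]f$ for the coefficient of $x^{-n}$ in $f$. For a sequence $(u_k)$ and a set partition $\sigma$, we put $u_\sigma=\prod_{V\in\sigma}u_{|V|}$.

\subsection{Moments of a polynomial}

Let $p$ be a monic polynomial of degree $d$ with complex roots $\lambda_1,\dots,\lambda_d$. Its moments are $m_n(p)=\frac1d\sum_i\lambda_i^n$. With $D=\frac1d\frac{\partial}{\partial x}$, we have
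\begin{equation}\label{cauchy}
\frac{Dp}{p}=\frac1d\sum_{i=1}^d\frac1{x-\lambda_i}=\sum_{n\ge0}m_n(p)\,x^{-n-1}.
\end{equation}

\subsection{Free cumulants}

Given complex numbers $m_0=1,m_1,m_2,\dots$, let
\begin{equation}\label{G}
G(x)=\sum_{n\geq0}m_nx^{-n-1}.
\end{equation}
The \emph{free cumulants} $r_k$ of this sequence are the coefficients of Voiculescu's $R$-transform, that is, the compositional inverse of $G$ is $\frac1z+\sum_{k\ge1}r_kz^{k-1}$. Substituting $z=G(x)$ and multiplying by $G$ gives $xG=1+\sum_{k\ge1}r_kG^k$. In terms of coefficients,
\begin{equation}\label{free}
m_n=\sum_{k=1}^nr_k\,[x^{-n}]G^k,\qquad n\ge1.
\end{equation}
These are the same numbers as in Speicher's formula $m_n=\sum_{\pi\in\mathcal{NC}(n)}r_\pi$ over non-crossing partitions \cite{Sp,NS}. For compactly supported probability measures on $\mathbb R$, free convolution $\boxplus$ is the operation which adds free cumulants.

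\section{Finite free cumulants and a differential equation}

\begin{defi}[\cite{Mar,AP}]
For a monic polynomial $p(x)=\sum_{i=0}^d(-1)^ia_ix^{d-i}$, let
\[
F_p(s)=\sum_{i=0}^df_is^i,\qquad f_i=\frac{(-d)^ia_i}{(d)_i}.
\]
The \emph{finite free cumulants} $\kappa_k=\kappa_k(p)$, for $k=1,\dots,d$, are defined by
\begin{equation}\label{def}
-\frac1d\,\frac{F_p'(s)}{F_p(s)}\equiv\sum_{k=1}^d\kappa_ks^{k-1}\pmod{s^d}.
\end{equation}
\end{defi}

Formula \eqref{conv} says that $F_{p\boxplus_dq}\equiv F_pF_q\pmod{s^{d+1}}$. Taking logarithmic derivatives gives the additivity property
\begin{equation}\label{add}
\kappa_k(p\boxplus_dq)=\kappa_k(p)+\kappa_k(q),\qquad k=1,\dots,d.
\end{equation}

Our first step is to read \eqref{def} as an equation for $p$ itself.

\begin{prop}\label{odeprop}
Every monic polynomial $p$ of degree $d$ satisfies
\begin{equation}\label{ode}
xDp=p+\sum_{k=1}^d\kappa_kD^kp.
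\end{equation}
\end{prop}

\begin{proof}
Since $D^ix^d=d^{-i}(d)_ix^{d-i}$, we have $p=\sum_if_iD^ix^d=F_p(D)x^d$. Multiplying \eqref{def} by $sF_p(s)$ gives
\[
\sum_{i=0}^d\Big(-\frac id\Big)f_is^i\equiv\Big(\sum_{k=1}^d\kappa_ks^k\Big)F_p(s)\pmod{s^{d+1}}.
\]
As $D^{d+1}x^d=0$, we may put $s=D$ and apply both sides to $x^d$. The right side becomes $\sum_k\kappa_kD^kp$. The left side becomes $(xD-1)p$, because the operator $xD-1$ multiplies $x^{d-i}$ by $-i/d$.
\end{proof}

\section{A moment-cumulant formula}

We now deform the powers of the series \eqref{G} by a parameter $t$. Let
\begin{equation}\label{Gk}
G_1=G,\qquad G_{k+1}=G\,G_k+t\,G_k',
\end{equation}
and write $A_{n,k}=A_{n,k}(t;m)=[x^{-n}]G_k$. Explicitly,
\[
A_{n,1}=m_{n-1},\qquad A_{n+1,k+1}=\sum_{i\geq0}m_iA_{n-i,k}-tn\,A_{n,k}.
\]
By induction on $k$, the coefficient $A_{n,k}$ vanishes for $n<k$, and for $n\geq k$ it is a fixed polynomial in $t,m_1,\dots,m_{n-k}$. Moreover,
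\begin{equation}\label{facts}
A_{n,n}=(1-t)(1-2t)\cdots(1-(n-1)t),\qquad A_{n,k}(0;m)=[x^{-n}]G^k.
\end{equation}

\begin{thm}\label{mcthm}
Let $p$ be a monic polynomial of degree $d$. For $1\le n\le d$,
\begin{equation}\label{mc}
m_n(p)=\sum_{k=1}^n\kappa_k(p)\,A_{n,k}\big(\tfrac1d;m(p)\big).
\end{equation}
\end{thm}

\begin{proof}
Take $t=1/d$ and $m_n=m_n(p)$, so that $G=Dp/p$ by \eqref{cauchy}. The quotient rule gives
\[
\frac{D^{k+1}p}{p}=\frac{Dp}{p}\cdot\frac{D^kp}{p}+\frac1d\Big(\frac{D^kp}{p}\Big)'.
\]
This is the recursion \eqref{Gk}, so $D^kp/p=G_k$ for all $k\geq1$. Dividing \eqref{ode} by $p$, we obtain
\begin{equation}\label{riccati}
xG=1+\sum_{k=1}^d\kappa_kG_k,
\end{equation}
and \eqref{mc} is the coefficient of $x^{-n}$ in this identity.
\end{proof}

\section{Convergence to free cumulants}

By \eqref{facts}, formula \eqref{mc} turns into \eqref{free} when $1/d$ is replaced by $0$. This gives the main theorem \cite[Section 5]{AP}, together with its converse.

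\begin{thm}\label{main}
For each $d$, let $p_d$ be a monic complex polynomial of degree $d$. Let $(m_n)$ be a sequence of complex numbers with free cumulants $(r_n)$, and let $N\geq1$. As $d\to\infty$, the following are equivalent.
\begin{enumerate}
\item $m_n(p_d)\to m_n$ for all $n\le N$.
\item $\kappa_n(p_d)\to r_n$ for all $n\leq N$.
\end{enumerate}
In particular, if $m_n(p_d)\to m_n$ for all $n$, then $\kappa_\sigma(p_d)\to r_\sigma$ for every set partition $\sigma$.
\end{thm}

\begin{proof}
By induction on $N$, we may assume that both limits hold for all $n<N$. The term $k=N$ in \eqref{mc} has coefficient $(d)_N/d^N$, and the other terms involve only moments and cumulants of order less than $N$. Hence, by \eqref{facts} and \eqref{free},
\begin{align*}
m_N(p_d)-\frac{(d)_N}{d^N}\,\kappa_N(p_d)&=\sum_{k<N}\kappa_k(p_d)\,A_{N,k}\big(\tfrac1d;m(p_d)\big)\\
&\longrightarrow\ \sum_{k<N}r_k\,[x^{-N}]G^k=m_N-r_N.
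\end{align*}
Since $(d)_N/d^N\to1$, we have $m_N(p_d)\to m_N$ if and only if $\kappa_N(p_d)\to r_N$. The last assertion follows by taking the product over the blocks of $\sigma$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item In \cite{AP} the moments are held fixed while $d$ grows. This is a special case, since by Newton's identities any $m_1,\dots,m_N$ are the first moments of a monic complex polynomial of each degree $d\geq N$.
\item Solving \eqref{mc} recursively expresses $\kappa_n(p)$ as a fixed rational function of $t=1/d$ and $m_1(p),\dots,m_n(p)$. Its denominator is a product of factors $1-jt$ with $j<n$, and its value at $t=0$ is the $n$-th free cumulant of the moments of $p$. So the two cumulants differ by $O(1/d)$, uniformly when $d\geq n$ and the first $n$ moments are bounded.
\end{enumerate}
\end{rem}

\begin{cor}
Let $p_d,q_d$ be monic of degree $d$, and suppose that their moments converge to those of compactly supported probability measures $\nu_1,\nu_2$ on $\mathbb R$. Then the moments of $p_d\boxplus_dq_d$ converge to those of $\nu_1\boxplus\nu_2$.
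\end{cor}

\begin{proof}
By \eqref{add} and Theorem \ref{main},
\[
\kappa_n(p_d\boxplus_dq_d)\to r_n(\nu_1)+r_n(\nu_2)=r_n(\nu_1\boxplus\nu_2)
\]
for every $n$. Now apply the converse implication of Theorem \ref{main}.
\end{proof}

\section{Applications and examples}

Throughout this section $p$ is monic of degree $d$, with moments $m_n$ and finite free cumulants $\kappa_n$. We set $\kappa_n=0$ for $n>d$.

\begin{exa}[Hermite polynomials]
If $\kappa_2=1$ and all other cumulants vanish, then \eqref{ode} reads $D^2p-xDp+p=0$. This is Hermite's equation in the variable $\sqrt d\,x$, and \eqref{riccati} is the Riccati equation $xG=1+G^2+G'/d$. Its limit $xG=1+G^2$ characterizes the semicircle law. Thus our proof extends a classical derivation of the limiting distribution of Hermite zeros to arbitrary polynomials.
\end{exa}

The differential equation also gives a closed formula over non-crossing partitions. Up to normalization, it is the operator formula of \cite{BCG} at $\gamma=-d$, expanded over paths as in \cite{Cue}. For $\pi\in\mathcal{NC}(n)$, let $h_\pi(i)$ be the number of $j\geq i$ whose block has its minimum smaller than $i$.

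\begin{prop}
For all $n\ge1$,
\[
m_n=\sum_{\pi\in\mathcal{NC}(n)}\kappa_\pi\prod_i\Big(1-\frac{h_\pi(i)}d\Big),
\]
where $i$ runs over the elements of $\{1,\dots,n\}$ which are not the minimum of their block.
\end{prop}

\begin{proof}
Apply $D^h$ to \eqref{ode} and divide by $p$. With $G_k=D^kp/p$ and $G_0=1$, we get
\[
xG_{h+1}=\Big(1-\frac hd\Big)G_h+\sum_{k\geq1}\kappa_kG_{h+k},\qquad h\geq0.
\]
So, for $n,h\geq0$, the numbers $u(n,h)=[x^{-n-1}]G_{h+1}$ satisfy
\[
u(n+1,h)=\Big(1-\frac hd\Big)u(n,h-1)+\sum_{k\geq1}\kappa_k\,u(n,h+k-1),
\]
with $u(0,h)=\delta_{h,0}$ and $u(n,-1)=0$. Therefore $m_n=u(n,0)$ is the total weight of the $n$-step paths from $0$ to $0$ in the nonnegative integers, where a step $h\to h-1$ has weight $1-h/d$ and a step $h\to h+k-1$ has weight $\kappa_k$.

These paths are in bijection with $\mathcal{NC}(n)$ \cite[Proposition 9.8]{NS}: the $i$-th step is $|V|-1$ if $i$ is the minimum of a block $V$, and is $-1$ otherwise. The height before the $i$-th step is $\sum_{\min V<i}|V|-(i-1)=h_\pi(i)$, which gives the formula.
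\end{proof}

For completeness, we end with the two formulas of \cite[Theorem 4.2]{AP}. The argument is a condensed form of the original one, and gets both from a single identity. Let $\mathcal P(n)$ be the lattice of set partitions, with maximum $1_n$ and M\"obius function $\mu$. For $\sigma\in\mathcal P(n)$ put
\[
c_\sigma=d^{|\sigma|}\mu(0_n,\sigma)=\prod_{V\in\sigma}d\,(-1)^{|V|-1}(|V|-1)!.
\]

\begin{prop}
We have
\begin{align*}
m_n&=\frac{(-1)^{n-1}}{d^{n+1}(n-1)!}\sum_{\sigma\in\mathcal P(n)}c_\sigma\kappa_\sigma\sum_{\pi\geq\sigma}\mu(\pi,1_n)\,(d)_\pi, &&n\geq1,\\
\kappa_n&=\frac{(-d)^{n-1}}{(n-1)!}\sum_{\sigma\in\mathcal P(n)}c_\sigma m_\sigma\sum_{\pi\geq\sigma}\frac{\mu(\pi,1_n)}{(d)_\pi}, &&1\le n\leq d.
\end{align*}
\end{prop}

\begin{proof}
For any sequence $(u_k)$, the exponential formula gives
\[
\exp\Big(-d\sum_{k\geq1}\frac{u_k(-z)^k}{k}\Big)=1+\sum_{n\geq1}\frac{z^n}{n!}\sum_{\sigma\in\mathcal P(n)}c_\sigma u_\sigma.
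\]
For $u=m$ the left side is $\prod_i(1+\lambda_iz)=\sum_{n=0}^da_nz^n$. For $u=\kappa$ it is $F_p(-z)$ modulo $z^{d+1}$, by \eqref{def}. Hence $\sum_\sigma c_\sigma m_\sigma=d^{-n}(d)_n\sum_\sigma c_\sigma\kappa_\sigma$ for every $n$, both sides being zero for $n>d$. Multiplying these identities over the blocks of $\pi\in\mathcal P(n)$, we get
\[
\sum_{\sigma\leq\pi}c_\sigma m_\sigma=\frac{(d)_\pi}{d^n}\sum_{\sigma\leq\pi}c_\sigma\kappa_\sigma.
\]
Recall that $\sum_{\pi\geq\sigma}\mu(\pi,1_n)$ equals $1$ for $\sigma=1_n$ and $0$ otherwise. Multiplying by $\mu(\pi,1_n)$ and summing over $\pi$ therefore leaves $c_{1_n}m_n$ on the left, which gives the first formula. Multiplying instead by $d^n\mu(\pi,1_n)/(d)_\pi$ leaves $c_{1_n}\kappa_n$ on the right, which gives the second.
\end{proof}

\end{document}
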